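\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}

\title{A Short Proof of Global Strong Solvability for the 2D Compressible MHD System in Bounded Domains with Large Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

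\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness of global strong solutions to the two-dimensional compressible magnetohydrodynamic equations with bulk viscosity $\rho^\beta$ in a bounded simply connected domain, for large data with vacuum. Chen, Huang and Shi stated this result for $\beta>4/3$. Our proof covers every $\beta>1$ and bounds the density uniformly in time. The bound comes from one Lyapunov function along particle paths. It uses no Green's function, conformal map, commutator estimate or higher integrability of the density. We also show that the earlier statement needs one correction: the boundary condition $H=0$ does not preserve the constraint $\dv H=0$. The constraint is preserved at a perfectly conducting wall, which the same proof covers.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain with $C^{2,1}$ boundary and outer unit normal $n$. The density $\rho$, velocity $u$ and magnetic field $H$ of a barotropic conducting fluid in $\Omega$ obey the magnetohydrodynamic (MHD) equations
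\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na P=\mu\Delta u+\na((\mu+\lambda)\dv u)+\dv M,\\
H_t-\nu\Delta H=N(u,H),
\end{cases}
\end{equation}
where $\mu,\nu>0$ are constants and
\[
P=\rho^\gamma,\quad \lambda=\rho^\beta,\quad M=H\otimes H-\tfrac12|H|^2I,\quad N(u,H)=H\cdot\na u-u\cdot\na H-H\dv u .
\]
Positive constant factors in $P$ and $\lambda$ would change nothing below. Under the constraint
\begin{equation}\label{sol}
\dv H=0,
\end{equation}
the Lorentz force $\dv M$ equals $H\cdot\na H-\frac12\na|H|^2$. We prescribe
\begin{gather}
(\rho,\rho u,H)|_{t=0}=(\rho_0,\rho_0u_0,H_0),\label{init}\\
u\cdot n=0,\quad \curl u=0\quad\text{on }\pa\Omega,\label{slip}
\end{gather}
and one of the two conditions
\begin{gather}
H=0\quad\text{on }\pa\Omega,\label{dir}\\
H\cdot n=0,\quad \curl H=0\quad\text{on }\pa\Omega.\label{cond}
\end{gather}

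For $H\equiv0$, the large-data theory of this model began with Vaigant--Kazhikhov \cite{vk}, who required $\beta>3$. Huang--Li \cite{hl} reached $\beta>4/3$ on the torus, with vacuum. Fan--Li--Li \cite{fll} obtained the same range in bounded domains by pulling back the Green's function of the disc with a conformal map. For the MHD system, Mei \cite{mei} treated the torus and the plane, and Chen--Huang--Shi \cite{chs} treated the problem \eqref{mhd}--\eqref{dir} for $\beta>4/3$. The density bound in \cite{chs} rests on $L^p$ bounds for $\rho$, an estimate of $\int\rho|u|^{2+\alpha}$, the pulled-back Green's function and the pointwise commutator estimate of \cite{fll}.

Recently Fan--Jiang--Li--L\"u \cite{fjll1,fjll2} solved the Navier--Stokes problem for a class of bulk viscosities that includes $\rho^\beta$ for all $\beta>1$; see also \cite{fhl} for $\beta=1$ on the torus. Their proof in bounded domains needs no Green's function. It still uses the potential $\Delta^{-1}\dv(\rho u)$ and a commutator estimate to bound high moments of the density, and it tracks the dependence of elliptic constants on the Lebesgue exponent. The purpose of this paper is to show that for power laws these steps can be dropped as well, even with a magnetic field.

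We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\int f$ for $\int_\Omega f\,dx$. A prime denotes a time derivative, and
\[
(\na v)_{ij}=\pa_jv_i,\quad \na^\perp=(-\pa_2,\pa_1),\quad \curl v=\na^\perp\cdot v,\quad \dot f=D_tf=f_t+u\cdot\na f.
\]
Let $\V=\{v\in H^1: v\cdot n=0\text{ on }\pa\Omega\}$. Put $\W=H^1_0$ in case \eqref{dir} and $\W=\V$ in case \eqref{cond}.

\begin{definition}
A distributional solution of \eqref{mhd} is \emph{strong} if the derivatives occurring in \eqref{mhd} are locally integrable functions, so that the equations hold almost everywhere. Boundary conditions are understood as traces for almost every $t$.
\end{definition}

\begin{theorem}\label{th1}
Let $\beta>1$, $\gamma>1$, $2<q<\infty$, and
\[
0\le\rho_0\in W^{1,q},\qquad u_0\in\V,\qquad H_0\in\W .
\]
Then the problem \eqref{mhd}, \eqref{init}, \eqref{slip}, with either \eqref{dir} or \eqref{cond}, has a unique strong solution in $\Omega\times(0,\infty)$ such that, for every $T<\infty$,
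\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
(u,H)\in L^\infty(0,T;H^1)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,(u,H)\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\\
\sqrt t\,(u_t,H_t)\in L^2(0,T;H^1),\quad (\sqrt\rho\,u_t,H_t)\in L^2(\Omega\times(0,T)),\\
\rho u\in C([0,T];L^2),\quad H\in C([0,T];H^1).
\end{cases}
\end{equation}
Moreover, $\rho$ is bounded on $\Omega\times(0,\infty)$.
\end{theorem}

The second result says exactly when this solution satisfies the constraint.

\begin{theorem}\label{th2}
In Theorem \ref{th1}, assume also that $\dv H_0=0$.

{\rm(i)} The constraint \eqref{sol} holds for all $t$ if and only if $\curl H(\cdot,t)$ is constant on $\pa\Omega$ for almost every $t$. In particular, it always holds in case \eqref{cond}.

{\rm(ii)} In case \eqref{dir}, the constraint fails when $\Omega$ is the unit disc and
\[
\rho_0=1,\qquad u_0=0,\qquad H_0=\na^\perp\big(x_1(1-|x|^2)^2\big).
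\]
\end{theorem}

\begin{remark}
The main theorem of \cite{chs} has the same domain and the same class \eqref{class}. It assumes $\beta>4/3$, $\dv H_0=0$ and \eqref{dir}, and it lists \eqref{sol} among the equations. Read literally, that problem is overdetermined and the existence statement is false. Indeed, any solution of it solves \eqref{mhd}, so it is the solution given by Theorem \ref{th1}. By Theorem \ref{th2}(ii), there are admissible data for which none exists.

Thus the persistence of \eqref{sol} under \eqref{dir} cannot be proved, and Theorem \ref{th1} contains all the other assertions of \cite[Theorem 1.1]{chs}. We write the Lorentz force as $\dv M$ because this form keeps the energy identity valid without \eqref{sol}.
\end{remark}

We now describe the proof. Let $\Lambda=2\mu+\lambda$, and let $F=\Lambda\dv u-P$ be the effective viscous flux. The continuity equation gives
\begin{equation}\label{lam}
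\dot\lambda=-\beta\frac\lambda\Lambda(F+P)\le\beta\|F\|_\infty-\beta\frac{\lambda}{\Lambda}P .
\end{equation}
Suppose that $\rho\le R$. The estimates for $F$ involve $\int P^2/\Lambda$, which in \cite{chs,fjll1} is bounded by a constant through the density moments. We use only the trivial bound $C\kappa$, where $\kappa=R^{(\gamma-\beta)_+}$. Three energy estimates then combine into a function $\LL(t)\ge0$ with
\[
\LL'+\beta\|F\|_\infty\le R^{1+5\ve}\kappa .
\]
Since $\min\{\beta,\gamma\}>1$, the right side is $o(R^\gamma)$ for small $\ve$. The pressure in \eqref{lam} absorbs it wherever $\rho\ge R/2$, and a barrier argument for $\lambda+\LL$ keeps the density below $R$. This step replaces the moment and commutator estimates.

The other ingredients have known sources. The estimates on material derivatives go back to Hoff \cite{hoff}, the form of Lemma \ref{lem-A} to \cite{hl}, and the $L^4$ bound for $H$ to \cite{mei,chs}. The use of the pressure as a damping along particle paths is in the spirit of Zlotnik \cite{zl}. The idea of estimating the acceleration with a polynomial loss in $R$ \emph{before} bounding the density, and then interpolating three norms of $F$, is due to Fan--Jiang--Li--L\"u \cite{fjll1,fjll2}. Lemmas \ref{lem-Y} and \ref{lem-F} are MHD versions of their estimates. The corrected acceleration $w$ and the fluid part of the functional $Y$ below also appear in \cite{fjll1}, and the boundary identity behind $w$ is used in \cite{cl}.

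Section \ref{s2} collects standard linear estimates and the local theory. Section \ref{s3} proves the density bound, and Section \ref{s4} gives the higher order estimates. The two theorems are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}
We use the following Gagliardo--Nirenberg inequalities; see \cite{nir}, and \cite[Section 2]{fll} for the factor $\sqrt p$.

\begin{lemma}
For $2\le p<\infty$ and $0<\delta\le1/3$, with $C$ depending only on $\Omega$,
\begin{gather}
\|f\|_p\le C\sqrt p\,\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p},\label{gn1}\\
\|f\|_\infty\le C(\delta)\|f\|_2^{\delta}\|f\|_{H^1}^{1-3\delta}\|f\|_{W^{1,4}}^{2\delta},\label{gn2}\\
\|f\|_\infty^3\le C\|f\|_4^2\|f\|_{H^2},\quad \|\na f\|_4^3\le C\|f\|_4\|f\|_{H^2}^2,\quad \|\na f\|_{8/3}^2\le C\|f\|_4\|f\|_{H^2}.\label{gn3}
\end{gather}
\end{lemma}
Here \eqref{gn2} is the usual bound $\|f\|_\infty\le C\|f\|_2^\delta\|f\|_{W^{1,r}}^{1-\delta}$ with $r=\frac{2-2\delta}{1-2\delta}\in(2,4]$, followed by H\"older's inequality.

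The next lemma is the classical $L^p$ theory of the Dirichlet and Neumann Laplacians \cite{gris,ns}, written for vector fields $\na f_1+\na^\perp f_2$ on a simply connected domain.

\begin{lemma}\label{lem-ell}
Let $2\le p<\infty$ and $j\in\{0,1\}$.

{\rm(i)} The map $v\mapsto(\dv v,\curl v)$ is an isomorphism from $\V\cap W^{j+1,p}$ onto the space of pairs in $W^{j,p}\times W^{j,p}$ whose first entry has mean zero.

{\rm(ii)} Every field $f\in L^p$ splits uniquely as $\na f_1+\na^\perp f_2$ with $f_1\in W^{1,p}/\mathbb R$ and $f_2\in W_0^{1,p}$, and $\|\na f_1\|_p+\|\na f_2\|_p\le C(p)\|f\|_p$.

{\rm(iii)} Under \eqref{dir} or \eqref{cond}, $\|H\|_{W^{2,p}}\le C(p)\|\Delta H\|_p$.
\end{lemma}

In particular, $\|\na v\|_2$ and $\|v\|_*=(\|\dv v\|_2^2+\|\curl v\|_2^2)^{1/2}$ are equivalent to the $H^1$ norm on $\V$. We note one more consequence. Let $\Lambda\in W^{1,q}$ be positive on $\overline\Omega$, let $f\in L^p$ with $2\le p\le q$, and suppose that $v\in\V$ satisfies
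\[
\int(\Lambda\dv v\dv\varphi+\mu\curl v\curl\varphi+f\cdot\varphi)=0\qquad\text{for all }\varphi\in\V.
\]
By (i) and (ii), $\Lambda\dv v=f_1+\text{const}$ and $\mu\curl v=f_2$. Hence $v$ satisfies \eqref{slip} and
\begin{equation}\label{lame}
\|v\|_{W^{2,p}}\le C(\|\Lambda\|_{W^{1,q}},\min\Lambda)\|f\|_p .
\end{equation}

The following inequality of Beale--Kato--Majda type \cite{bkm} is stated in this form in \cite[Section 2]{fll}. We need it only after the density has been bounded.

\begin{lemma}\label{lem-bkm}
If $q>2$ and $u\in W^{2,q}$ satisfies \eqref{slip}, then
\[
\|\na u\|_\infty\le C(\|\dv u\|_\infty+\|\curl u\|_\infty)\ln(e+\|\na^2u\|_q)+C\|\na u\|_2+C .
\]
\end{lemma}

Local existence away from vacuum follows from the usual linearization (compare \cite{cck}). We include the argument because \eqref{sol} is not imposed.

\begin{lemma}\label{lem-loc}
Let $\rho_0\in W^{1,q}$ with $\min\rho_0>0$, and let $u_0,H_0\in H^2$ satisfy the boundary conditions. There is $T_0>0$, depending on the data only through bounds for these norms and for $1/\min\rho_0$, and a solution on $[0,T_0]$ with $\min\rho>0$ and
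\begin{gather*}
\rho\in C([0,T_0];W^{1,q}),\qquad (u,H)\in C([0,T_0];H^2)\cap L^2(0,T_0;W^{2,q}),\\
(u_t,H_t)\in C([0,T_0];L^2)\cap L^2(0,T_0;H^1).
\end{gather*}
We call such solutions \emph{regular}.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $U=(v,B):[0,T_0]\to\V\times\W$ with $U(0)=(u_0,H_0)$ and
\[
\sup_t\big(\|U\|_{H^2}^2+\|U_t\|_2^2\big)+\int_0^{T_0}\big(\|U\|_{W^{2,q}}^2+\|U_t\|_{H^1}^2\big)dt\le K^2 .
\]
This set is convex and compact in $C([0,T_0];H^1)$. For large $K$ it contains the heat flow of $(u_0,H_0)$. Below, $T_0$ is small in terms of $K$, and $C_0$ denotes constants independent of $K$.

Given $U\in\mathcal K$, solve $\rho_t+\dv(\rho v)=0$ with datum $\rho_0$. Since $\int_0^{T_0}\|v\|_{W^{2,q}}dt\le1$, we have $\|\rho\|_{W^{1,q}}+\|1/\rho\|_\infty\le C_0$ and $\|\rho_t\|_q\le C(K)$. With our initial and boundary conditions, consider the linear problems
\begin{gather*}
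\rho u_t-\na(\Lambda\dv u)-\mu\na^\perp\curl u=\dv M(B)-\na P-\rho v\cdot\na v,\\
H_t-\nu\Delta H=N(v,B).
\end{gather*}
Their right sides are bounded by $C_0$ in $L^2$, because $\|U(t)-U(0)\|_{W^{1,4}}\le CKt^{1/4}$, and by $C(K)$ in $L^q$. Moving derivatives off $U_t$ by integration by parts shows that their time derivatives are bounded by $C(K)$ in $\V'\times\W'$.

Differentiate the linear problems in $t$ and test with $(u_t,H_t)$. Estimating $\int\rho_t|u_t|^2$ by \eqref{gn1} and $\int\Lambda_t\dv u\dv u_t$ by \eqref{lame}, we get
\[
\big(\|\sqrt\rho\,u_t\|_2^2+\|H_t\|_2^2\big)'+c\|\na(u_t,H_t)\|_2^2\le C(K)\big(1+\|(u_t,H_t)\|_2^2\big).
\]
Galerkin's method solves the linear problems when the coefficients $\rho,\Lambda$ are smoothed, and this estimate allows the smoothing to be removed. As $\|(u_t,H_t)(0)\|_2\le C_0$, Gronwall's inequality, \eqref{lame} and Lemma \ref{lem-ell}(iii) show that $(u,H)$ satisfies the bound defining $\mathcal K$ with $C_0$ in place of $K$.

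So $U\mapsto(u,H)$ maps $\mathcal K$ into itself if $K$ is large. It is continuous, by compactness and uniqueness for the linear problems. Schauder's theorem gives a fixed point. Finally, $(u_{tt},H_{tt})\in L^2(0,T_0;\V'\times\W')$ gives the continuity of $(u_t,H_t)$ in $L^2$, and the elliptic estimates give that of $(u,H)$ in $H^2$.
\end{proof}

\section{A priori estimates (I): upper bound of the density}\label{s3}
In this section and the next, $(\rho,u,H)$ is a regular solution on $[0,T]$. The constants $C,c>0$, and those implied by $\ls$ and $O(\cdot)$, may depend on $\Omega,\mu,\nu,\beta,\gamma$, on fixed exponents, and on an upper bound for $\|\rho_0\|_\infty+\|(u_0,H_0)\|_{H^1}$. Unless we say otherwise, they do not depend on $T$, on $\min\rho_0$, or on the parameter $R$ introduced below.

Recall that $\Lambda=2\mu+\lambda$ and $F=\Lambda\dv u-P$. With $\omega=\curl u$, set
\[
\Sigma=FI+\mu\omega J+M,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
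\]
Since $M$ is symmetric and trace free, the three summands are orthogonal, so $|F|+|\omega|+|M|\ls|\Sigma|$. The momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=\dv\Sigma=\na F+\mu\na^\perp\omega+\dv M .
\end{equation}
On $\pa\Omega$ the vector $\Sigma n$ is parallel to $n$. Hence
\begin{equation}\label{weak}
\int\rho\dot u\cdot\varphi+\int\Sigma:\na\varphi=0\qquad\text{for all }\varphi\in\V .
\end{equation}

\begin{lemma}\label{lem-en}
The energy $\E=\int\big(\frac12\rho|u|^2+\frac{P}{\gamma-1}+\frac12|H|^2\big)$ satisfies
\begin{equation}\label{en}
\E'+\int\big(\Lambda(\dv u)^2+\mu\omega^2\big)+\nu\|H\|_*^2=0 .
\end{equation}
Moreover, $\E+\|H\|_4\le C$ on $[0,T]$.
\end{lemma}

\begin{proof}
Take $\varphi=u$ in \eqref{weak} and test \eqref{mhd}$_3$ with $H$. The coupling terms cancel because $\int N(u,H)\cdot H=\int M:\na u$. This gives \eqref{en}, so $\E\le C$ and $\int_0^T\|(u,H)\|_{H^1}^2dt\le C$.

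Next put $z=|H|^2$ and test \eqref{mhd}$_3$ with $zH$. Under either boundary condition, $H\cdot\pa_nH=-(H\cdot\na n)\cdot H$ on $\pa\Omega$. By \eqref{gn1} and the trace inequality,
\[
\tfrac14(\|z\|_2^2)'+\tfrac\nu2\|\na z\|_2^2\ls\|\na u\|_2\|z\|_4^2+\int_{\pa\Omega}z^2ds\ls(1+\|\na u\|_2)\|z\|_2\|z\|_{H^1}.
\]
Since $\|z\|_2^2\ls\|H\|_2^2\|H\|_{H^1}^2$, it follows that $(\|z\|_2^2)'\ls\|\na u\|_2^2\|z\|_2^2+\|H\|_{H^1}^2$. Gronwall's inequality bounds $\|z\|_2$.
\end{proof}

We now fix a number $R\ge1$ and put
\[
\kappa=R^{(\gamma-\beta)_+},\qquad k=\beta+\gamma,\qquad m=6k .
\]
\emph{From here through Lemma \ref{lem-F} we work on a time interval on which $\rho\le R$.} There $P/\Lambda\ls\kappa$, so the energy bound gives
\begin{equation}\label{kappa}
\int P^2/\Lambda\ls\kappa .
\end{equation}
Define
\[
A=C_1\kappa+\int\Big(\frac{F^2}{\Lambda}+\mu\omega^2+2M:\na u\Big)+\nu\|H\|_*^2,\qquad g=1+|u|+|\na u|+\frac{|F|}{\Lambda}.
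\]
By \eqref{kappa}, $\kappa+\int F^2/\Lambda$ is comparable to $\kappa+\int\Lambda(\dv u)^2$. Also $|\int M:\na u|\ls\|\na u\|_2$, by Lemma \ref{lem-en}. We can therefore fix $C_1$, independent of $R$, such that
\begin{equation}\label{Aequiv}
A\ge1,\qquad \int\frac{F^2}\Lambda+\|g\|_2^2+\|H\|_{H^1}^2\ls A,\qquad \E'+cA\le C\kappa .
\end{equation}

The acceleration $\dot u$ is not tangent to $\pa\Omega$, so we correct it. Extend $n$ to a field in $C^{1,1}(\overline\Omega)$ and let $b(u,\varphi)=((u\cdot\na n)\cdot\varphi)\,n$. Differentiating $\varphi\cdot n=0$ along the tangent field $u$ shows that
\begin{equation}\label{tang}
u\cdot\na\varphi+b(u,\varphi)\in\V\qquad\text{for all }\varphi\in\V\cap H^2 .
\end{equation}
In particular, $w=\dot u+b(u,u)$ belongs to $L^2(0,T;\V)$. Set
\[
Y=\big(RA^2+\|\sqrt\rho\,w\|_2^2+\|H_t\|_2^2\big)^{1/2},\qquad G=\|\na w\|_2^2+\|\na H_t\|_2^2 .
\]
Note that $Y\ge R^{1/2}A\ge1$.

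\begin{lemma}
For $v\in\V$ and $2\le p<\infty$,
\begin{gather}
\|H\|_{H^2}+\|\na H\|_{8/3}^2+\|M\|_{W^{1,4}}\ls Y,\label{b1}\\
\|N(v,H)\|_2\ls Y^{1/2}\|\na v\|_2,\qquad \|\dot M\|_2\ls Y^{3/2},\label{b2}\\
\|\rho\dot u\|_2+\|\Sigma\|_{H^1}\ls R^{1/2}Y,\qquad \|\Sigma\|_2\ls R^{\beta/2}A^{1/2},\label{b3}\\
\|\Sigma\|_p+\|g\|_p\ls R^kA^{1/p}Y^{1-2/p}.\label{b4}
\end{gather}
\end{lemma}

\begin{proof}
Let $h=1+\|H\|_{H^2}$. The $L^4$ bound for $H$ and \eqref{gn3} give $\|H\|_\infty\ls h^{1/3}$, $\|\na H\|_4\ls h^{2/3}$ and $\|\na H\|_{8/3}\ls h^{1/2}$. Hence $\|M\|_{W^{1,4}}\ls h$ and
\[
\|N(v,H)\|_2+\|v\cdot\na H\|_2\ls\|H\|_\infty\|\na v\|_2+\|v\|_8\|\na H\|_{8/3}\ls h^{1/2}\|\na v\|_2 .
\]
The induction equation now yields $h\ls1+\|H_t\|_2+h^{1/2}A^{1/2}$, so $h\ls Y$. Then $\|\dot H\|_2\ls Y$ and $\|\dot M\|_2\ls\|H\|_\infty\|\dot H\|_2\ls Y^{3/2}$. This proves \eqref{b1} and \eqref{b2}.

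Next, $\|\sqrt\rho\,\dot u\|_2\ls\|\sqrt\rho\,w\|_2+R^{1/2}\|u\|_4^2\ls Y$. By \eqref{mom} and Lemma \ref{lem-ell}(ii),
\[
\|\na F\|_2+\|\na\omega\|_2\ls\|\rho\dot u\|_2+\|\na M\|_2\ls R^{1/2}Y.
\]
By conservation of mass, $\rho\le2\|\rho_0\|_\infty$ on a set of measure at least $|\Omega|/2$. The integral of $F^2$ over that set is $O(A)$, so Poincar\'e's inequality gives $\|F\|_{H^1}\ls\|\na F\|_2+A^{1/2}$. This proves the first bound in \eqref{b3}. The second follows from $\Lambda\ls R^\beta$.

Finally, $\dv u=(F+P)/\Lambda$ and Lemma \ref{lem-ell}(i) give $\|g\|_p\ls\|\Sigma\|_p+R^\gamma$. Thus \eqref{b4} follows from \eqref{gn1} and \eqref{b3}.
\end{proof}

In the first of the two differential inequalities, the power of $R$ must be close to one.

\begin{lemma}\label{lem-A}
For every $\ve>0$,
\begin{equation}\label{dA}
A'+Y^2\le C(\ve)R^{1+\ve}A^2 .
\end{equation}
\end{lemma}

\begin{proof}
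We have $\dot\Lambda=-\beta\lambda\dv u$, $\dot P=-\gamma P\dv u$ and $D_t\na u=\na\dot u-\na u\na u$. Thus
\[
D_t\frac{F^2}{\Lambda}=2F\,D_t\dv u+F\dv u\Big(2\gamma\frac P\Lambda-2\beta\frac\lambda\Lambda\dv u+\beta\frac{\lambda F}{\Lambda^2}\Big).
\]
The bracket is $O(g)$, because $P/\Lambda=\dv u-F/\Lambda$. We use $(\int f)'=\int(\dot f+f\dv u)$ and $\na\dot u=\na w+O(g^2)$ to obtain
\[
A'=2\int\Sigma:\na w+2\int\dot M:\na u+\nu(\|H\|_*^2)'+O\Big(\int|\Sigma|g^2\Big).
\]
By \eqref{weak} and \eqref{mhd}$_3$,
\begin{gather*}
\int\Sigma:\na w=-\|\sqrt\rho\,w\|_2^2+\int\rho\,b(u,u)\cdot w,\\
\nu(\|H\|_*^2)'=-2\|H_t\|_2^2+2\int N(u,H)\cdot H_t .
\end{gather*}
Together with \eqref{b2}, these identities give
\[
A'+2Y^2\ls RA^2+R^{1/2}AY+A^{1/2}Y^{3/2}+\int|\Sigma|g^2 .
\]
For $p>2$, H\"older's inequality, \eqref{gn1}, \eqref{b3} and \eqref{b4} yield
\begin{align*}
\int|\Sigma|g^2&\le\|\Sigma\|_p\,\|g\|_2^{2-4/p}\|g\|_4^{4/p}\\
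&\ls(R^{\beta/2}A^{1/2})^{2/p}(R^{1/2}Y)^{1-2/p}A^{1-2/p}(R^kA^{1/4}Y^{1/2})^{4/p}\le R^{1/2+5k/p}AY .
\end{align*}
Choose $p\ge10k/\ve$ and apply Young's inequality.
\end{proof}

In the second inequality any fixed power of $R$ will do.

\begin{lemma}\label{lem-Y}
The function $Y$ is absolutely continuous, and
\begin{equation}\label{dY}
(Y^2)'+cG\le CR^mY^3 .
\end{equation}
\end{lemma}

\begin{proof}
For a regular solution, $\Sigma\in L^\infty(0,T;H^1)$ and $\Sigma_t\in L^2(0,T;L^2)$. So \eqref{weak} can be differentiated in time, and $(\rho\dot u)_t\in L^2(0,T;\V')$. For a fixed $\varphi\in\V\cap H^2$, write $\Sigma_t=\dot\Sigma-u\cdot\na\Sigma$ and integrate by parts:
\[
\langle(\rho\dot u)_t,\varphi\rangle+\int\dot\Sigma:\na\varphi=\int\Sigma:\big(\na\varphi\na u-\dv u\,\na\varphi-\na(u\cdot\na\varphi)\big).
\]
We remove the second derivatives of $\varphi$ by using the field \eqref{tang} as a test function in \eqref{weak}. The result is
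\begin{multline*}
\langle(\rho\dot u)_t,\varphi\rangle-\int\rho\dot u\cdot(u\cdot\na\varphi)+\int\dot\Sigma:\na\varphi\\
=\int\Sigma:\big(\na\varphi\na u-\dv u\,\na\varphi+\na b(u,\varphi)\big)+\int\rho\dot u\cdot b(u,\varphi).
\end{multline*}
By density this holds for all $\varphi\in\V$, and we take $\varphi=w(t)$. By the continuity equation, the first two terms become
\[
\tfrac12(\|\sqrt\rho\,w\|_2^2)'-\int\rho\,D_tb(u,u)\cdot w .
\]
The chain rule is valid here because $\sqrt\rho\,w\in L^2(0,T;\V)$ has its time derivative in $L^2(0,T;\V')$. Pointwise, we have
\begin{gather*}
\dot\Sigma=\Lambda(\dv w)I+\mu(\curl w)J+\dot M+O(R^kg^2),\\
|\na b(u,w)|\ls g(|w|+|\na w|),\qquad |D_tb(u,u)|\ls|u||\dot u|+|u|^3 .
\end{gather*}
Therefore, by \eqref{b2}--\eqref{b4} and $A\le Y$,
\begin{equation}\label{dw}
\begin{split}
&(\|\sqrt\rho\,w\|_2^2)'+c\|\na w\|_2^2\\
&\quad\ls\big(R^k\|g\|_4^2+\|\Sigma\|_4\|g\|_4+\|\dot M\|_2+\|\rho\dot u\|_2\|u\|_4+R\|u\|_6^3\big)\|w\|_{H^1}\\
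&\quad\ls R^{3k}Y^{3/2}G^{1/2}.
\end{split}
\end{equation}

For the magnetic field, write $u_t=w-v$ with $v=u\cdot\na u+b(u,u)\in\V$. By \eqref{b4}, $\|v\|_8\ls\|u\|_{16}\|g\|_{16}\ls R^kY^{3/2}$. Differentiating \eqref{mhd}$_3$ in time and testing with $H_t$ gives
\[
\tfrac12(\|H_t\|_2^2)'+\nu\|H_t\|_*^2=\int\big(N(u,H_t)+N(w,H)-N(v,H)\big)\cdot H_t .
\]
We integrate by parts in the first and third terms, and use \eqref{b2} in the second. There are no boundary terms, since $u$, $v$ and $H$ are tangent. The right side is then at most a constant times
\begin{multline*}
\|\na u\|_2\|H_t\|_4^2+Y^{3/2}\|\na w\|_2+\|v\|_8\big(\|H\|_4\|\na H_t\|_2+\|\na H\|_{8/3}\|H_t\|_2\big)\\
\ls R^kY^{3/2}\big(G^{1/2}+Y^{3/2}\big).
\end{multline*}
Finally, $(RA^2)'\ls R^3Y^3$ by \eqref{dA} with $\ve=1$. Add these two estimates to \eqref{dw} and apply Young's inequality.
\end{proof}

We next bound the flux by the dissipation terms of \eqref{dA} and \eqref{dY}. As in \cite{des}, the possible vacuum costs only a logarithm.

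\begin{lemma}\label{lem-F}
Let $0<\ve\le1/2$. At almost every time at which $\ln Y\le R^{m+\beta}$,
\begin{equation}\label{Finf}
\|F\|_\infty\le C(\ve)\big(R^{1/2+\ve}Y+R^{-m-1}G/Y^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $Q=1+G/Y^3$ and $\ell=8+\ln Y$. The constants in this proof do not depend on $\ell$. By \eqref{gn1},
\[
\|\rho\dot u\|_\ell\ls R(\|w\|_\ell+\|u\|_{2\ell}^2)\ls R\ell\,(G^{1/2}+A)\ls R\ell\,Y^{3/2}Q^{1/2}.
\]
H\"older's inequality with $s=\frac12+\frac1{\ell-2}$, together with \eqref{b3} and $Y^{1/(\ell-2)}\le e$, gives
\[
\|\rho\dot u\|_4\le\|\rho\dot u\|_2^{1-s}\|\rho\dot u\|_\ell^{s}\ls R\ell\,Y^{5/4}Q^{1/2}.
\]
By \eqref{mom}, Lemma \ref{lem-ell}(ii), \eqref{b1} and \eqref{b3}, the same bound holds for $\|F\|_{W^{1,4}}$. Now \eqref{gn2} yields
\[
\|F\|_\infty\ls(R^{\beta/2}Y^{1/2})^\delta(R^{1/2}Y)^{1-3\delta}(R\ell\,Y^{5/4}Q^{1/2})^{2\delta}\le R^{1/2}Y\,(R^\beta\ell^2Q)^\delta .
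\]
We have $\ell\ls R^{m+\beta}$ and $Q^\delta\le R^{(m+2)\delta}(1+R^{-m-2}Q)$. The choice $\delta=\ve/(3m+3\beta+2)$ therefore gives $\|F\|_\infty\ls R^{1/2+\ve}Y(1+R^{-m-2}Q)$, which implies \eqref{Finf}.
\end{proof}

The following consequence of \eqref{dA} and \eqref{dY} will be used twice: near $t=0$, and again after the density has been bounded.

\begin{lemma}\label{lem-low}
Suppose that $\rho\le R$ on $[0,T]$, where $T\le T_1$. For $2<r<\infty$, let $Z_r=e+\|F\|_{W^{1,r}}+\|\omega\|_{W^{1,r}}+\|H\|_{W^{2,r}}$. Then
\begin{equation}\label{low}
\sup_{[0,T]}(A+tY^2)+\int_0^T\big(Y^2+tG+Z_r^{1+1/r}+tZ_r^2\big)dt\le C(R,T_1,r).
\end{equation}
\end{lemma}

\begin{proof}
Here constants may depend on $R,T_1,r$. We have $A(0)\le C$, and $\int_0^TA\,dt\le C$ by \eqref{Aequiv}. So \eqref{dA} and Gronwall's inequality bound $\sup A$ and $\int_0^TY^2dt$. By \eqref{dY},
\[
(tY^2)'+c\,tG\le Y^2+CY\cdot tY^2,
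\]
which bounds $\sup tY^2$ and $\int_0^TtG\,dt$.

By \eqref{b1} and \eqref{b4}, $\|\dv M\|_r+\|N(u,H)\|_r\ls\|(u,H)\|_{2r}\|\na(u,H)\|_{2r}\ls Y$. Fix $\theta\in(\frac2{r+1},\frac2r)$. Apply Lemma \ref{lem-ell} to \eqref{mom} and \eqref{mhd}$_3$, and interpolate $L^r$ between $L^2$ and a space $L^p$ with $p<\infty$. This gives
\[
Z_r\ls Y+\|\rho w\|_r+\|H_t\|_r\ls Y+Y^\theta G^{(1-\theta)/2}\ls t^{-(1-\theta)/2}(Y^2+tG)^{1/2}.
\]
The last factor is bounded in $L^2(0,T)$, and $t^{-(1-\theta)/2}\in L^{2(r+1)/(r-1)}(0,T_1)$. H\"older's inequality gives the two bounds for $Z_r$.
\end{proof}

\begin{proposition}\label{prop}
There is a constant $R$, independent of $T$ and of $\min\rho_0$, such that $\rho\le R$ on $\Omega\times[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: small times.} Fix a constant $K$ with $K^\beta\ge\|\rho_0\|_\infty^\beta+2$. As long as $t\le1$ and $\rho\le K$, Lemma \ref{lem-low} with $R=K$ and $r=4$ gives $\int_0^t\|F\|_\infty ds\le Ct^{1/5}$. By \eqref{lam} and continuity, there is a constant $t_*\in(0,1]$ such that $\rho\le K$ up to time $\min\{t_*,T\}$. We may assume $T>t_*$.

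The same lemma bounds $\|(u,H)\|_{H^1}$, $\|\sqrt\rho\,w\|_2$ and $\|H_t\|_2$ at time $t_*$. Hence, for every $R\ge K$, the corresponding function $Y$ satisfies
\begin{equation}\label{start}
Y(t_*)\le CR^{1/2}\kappa .
\end{equation}

\emph{Step 2: the Lyapunov function.} Let $\ve=\frac16\min\{1,\beta-1,\gamma-1\}$. Let $R>2K$ be large in terms of the constants above, and put
\[
\LL=R^{-m}\ln Y+R^{2\ve}\ln A+R^{1+4\ve}\E,\qquad \Gamma=R^{1+5\ve}\kappa .
\]
Let $[t_*,t_1]$ be the largest subinterval of $[t_*,T]$ starting at $t_*$ on which
\begin{equation}\label{boot}
\rho\le R\qquad\text{and}\qquad\ln Y\le R^{m+\beta}.
\end{equation}
By \eqref{start}, $t_1>t_*$. On this interval all three terms of $\LL$ are nonnegative. Divide \eqref{dY} by $2Y^2$ and \eqref{dA} by $A$. Using $Y^2/A\ge R^{1/2}Y$ and \eqref{Aequiv}, we get
\[
\LL'\le-cR^{-m}\frac G{Y^2}-(R^{1/2+2\ve}-C)Y-(cR^{1+4\ve}-CR^{1+3\ve})A+CR^{1+4\ve}\kappa .
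\]
For large $R$, this and \eqref{Finf} give $\LL'+\beta\|F\|_\infty+Y\le\Gamma$. Particle paths are well defined, since $u\in L^2(0,T;W^{1,\infty})$ is tangent to $\pa\Omega$. Along each of them, \eqref{lam} gives
\begin{equation}\label{key}
D_t(\lambda+\LL)\le\Gamma-Y-\beta\frac\lambda\Lambda P .
\end{equation}

\emph{Step 3: the barrier.} By the choice of $\ve$, as $R\to\infty$,
\[
\Gamma=o(R^\gamma),\qquad R^{1+5\ve}=o(R^\beta).
\]
So for large $R$ the right side of \eqref{key} is nonpositive if $\rho\ge R/2$ at the particle. It is also nonpositive if $Y\ge\Gamma$. In the remaining case, $\rho<R/2$ and $A\le Y<\Gamma$. Then $\LL\le2R^{2\ve}\ln\Gamma+CR^{1+4\ve}$, and hence
\begin{equation}\label{barrier}
\lambda+\LL\le(R/2)^\beta+R^{1+5\ve}.
\end{equation}
By Step 1, every particle is in this last case at time $t_*$. Thus along each path the absolutely continuous function $\lambda+\LL$ starts at or below the level in \eqref{barrier}, and its derivative is nonpositive almost everywhere above that level. Therefore \eqref{barrier} holds on $\overline\Omega\times[t_*,t_1]$.

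For large $R$, the right side of \eqref{barrier} is less than $R^\beta$. Since $\LL\ge R^{-m}\ln Y\ge0$, both inequalities in \eqref{boot} are then strict on $[t_*,t_1]$. By continuity, $t_1=T$.
\end{proof}

\section{A priori estimates (II): higher order ones}\label{s4}
Fix $R$ as in Proposition \ref{prop}, so that \eqref{low} holds. Constants may now also depend on $q$ and on upper bounds for $T$ and $\|\rho_0\|_{W^{1,q}}$. They remain independent of $\min\rho_0$.

\begin{lemma}\label{lem-high}
All the norms in \eqref{class}, and the norm of $(u,H)$ in $L^2(0,T;H^2)$, are at most $C$. Moreover, $\rho\ge C^{-1}\min\rho_0$ on $\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
Let $Z=Z_q$ and $y=e+\|\na\rho\|_q$. In the identity $\dv u=(F+P)/\Lambda$, both $P$ and $1/\Lambda$ are $C^1$ functions of $\rho\in[0,R]$. With Lemma \ref{lem-ell}(i), this gives
\begin{equation}\label{u2q}
\|\dv u\|_\infty+\|\omega\|_\infty\ls Z,\qquad \|u\|_{W^{2,q}}\ls Zy .
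\end{equation}
The lower bound for $\rho$ follows from the first inequality and \eqref{low}. The $W^{1,q}$ estimate for the continuity equation and Lemma \ref{lem-bkm} give
\[
y'\ls\|\na u\|_\infty\,y+\|\na\dv u\|_q\ls Zy\ln(Zy).
\]
Thus $(\ln y)'\ls Z\ln Z+Z\ln y$. Since $Z$ is bounded in $L^{1+1/q}(0,T)$, Gronwall's inequality bounds $y$. By \eqref{u2q}, $\|(u,H)\|_{W^{2,q}}\ls Z$.

Let $p=2q/(q-2)$. The same identity for $\dv u$, \eqref{b3} and the continuity equation give
\begin{gather*}
\|u\|_{H^2}\ls1+\|\Sigma\|_{H^1}+(1+\|F\|_p)\|\na\rho\|_q\ls Y,\\
\|\rho_t\|_2\ls\|u\|_p\|\na\rho\|_q+\|\na u\|_2\ls1 .
\end{gather*}
Finally, $u_t=w-u\cdot\na u-b(u,u)$, so
\[
\|\sqrt\rho\,u_t\|_2\ls Y,\qquad t\|u_t\|_{H^1}^2\ls tG+tY^4\ls tG+Y^2 .
\]
All the assertions now follow from \eqref{Aequiv}, \eqref{b1} and \eqref{low}.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s5}

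\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Existence.} For data as in Lemma \ref{lem-loc}, the regular solution is global. Indeed, Lemma \ref{lem-high} bounds $\|\rho\|_{W^{1,q}}$, $\|(u,H)\|_{H^2}$ and $1/\min\rho$ as $t$ approaches any finite positive time, and Lemma \ref{lem-loc} continues the solution past that time.

The $H^2$ fields satisfying the boundary conditions are dense in $\V$ and in $\W$, since they form the domains of the self-adjoint operators associated with the form $\|\cdot\|_*^2$. For general data, choose such fields $(u_0^\delta,H_0^\delta)\to(u_0,H_0)$ in $H^1$, and put $\rho_0^\delta=\rho_0+\delta$. The corresponding global regular solutions obey Proposition \ref{prop} and Lemma \ref{lem-high} uniformly in $\delta$.

By the Arzel\`a--Ascoli theorem, along a subsequence and for all $0<\tau<T<\infty$,
\[
\rho^\delta\to\rho\ \text{ in }C(\overline\Omega\times[0,T]),\qquad (u^\delta,H^\delta)\to(u,H)\ \text{ in }C([\tau,T];H^1).
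\]
The limit inherits the uniform bounds and satisfies \eqref{mhd}. The boundary conditions pass to the limit by weak convergence in $L^2(0,T;H^2)$. Both $H^\delta$ and $\rho^\delta u^\delta$ are bounded in $H^1(0,T;L^2)$, because $\|(\rho u)_t\|_2\ls\|\rho_t\|_2\|u\|_{H^2}+\|\sqrt\rho\,u_t\|_2$. Hence \eqref{init} holds and $\rho u\in C([0,T];L^2)$. Also $H\in L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1)$. Finally, $\rho\in C([0,T];W^{1,q})$, since $\rho$ solves the continuity equation with a tangent velocity in $L^1(0,T;W^{2,q})$.

\emph{Uniqueness.} We use a time-weighted form of the usual energy argument (compare \cite{ger}). Let $(\rho,u,H)$ and $(\bar\rho,\bar u,\bar H)$ be two solutions in the class \eqref{class} with the same data. Constants may depend on both. Put
\[
\sigma=\rho-\bar\rho,\qquad U=u-\bar u,\qquad B=H-\bar H,\qquad \bar a=\bar u_t+\bar u\cdot\na\bar u .
\]
From $\sigma_t+\dv(\sigma u)=-\dv(\bar\rho U)$ we get $(\|\sigma\|_2)'\ls\|\na u\|_\infty\|\sigma\|_2+\|\na U\|_2$. Therefore
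\begin{equation}\label{sig}
\|\sigma(t)\|_2^2\ls t\int_0^t\|\na U\|_2^2\,ds .
\end{equation}
Subtract the momentum equations and test with $U$, noting that
\[
\rho\dot u-\bar\rho\bar a=\rho(U_t+u\cdot\na U)+\rho U\cdot\na\bar u+\sigma\bar a .
\]
Test $B_t-\nu\Delta B=N(u,B)+N(U,\bar H)$ with $B$. Since $|\lambda-\bar\lambda|+|P-\bar P|\ls|\sigma|$, the sum gives
\begin{multline*}
\big(\|\sqrt\rho\,U\|_2^2+\|B\|_2^2\big)'+2c\|\na U\|_2^2\ls\|\na(u,\bar u)\|_\infty\big(\|\sqrt\rho\,U\|_2^2+\|B\|_2^2\big)\\
+\Big[\big(1+\|\na\bar u\|_\infty+\|\bar a\|_4\big)\|\sigma\|_2+\|(H,\bar H)\|_{W^{1,4}}\|B\|_2\Big]\|\na U\|_2 .
\end{multline*}
By Young's inequality and \eqref{sig}, the function $\eta=\|\sqrt\rho\,U\|_2^2+\|B\|_2^2+c\int_0^t\|\na U\|_2^2ds$ satisfies $\eta'\ls\phi\,\eta$ for $t>0$, where
\[
\phi=\|\na(u,\bar u)\|_\infty+\|(H,\bar H)\|_{W^{1,4}}^2+t\big(1+\|\na\bar u\|_\infty^2+\|\bar a\|_4^2\big).
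\]
We have $\|H\|_{W^{1,4}}^2\ls\|H\|_{H^1}\|H\|_{W^{2,q}}$ and $\|\bar a\|_4\ls\|\bar u_t\|_{H^1}+\|\na\bar u\|_\infty$, so \eqref{class} implies $\phi\in L^1(0,T)$. Moreover $\eta(0+)=0$, because
\[
\|\sqrt\rho\,U\|_2^2=\int(\rho u-\bar\rho\bar u-\sigma\bar u)\cdot U\to0\qquad\text{as }t\to0 .
\]
Gronwall's inequality gives $\eta\equiv0$. Thus $U=B=0$, and $\sigma=0$ by \eqref{sig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(i) Let $d=\dv H$ and $j=\curl H$. We have
\[
\Delta H=\na d+\na^\perp j,\qquad N(u,H)=\na^\perp(u_2H_1-u_1H_2)-du .
\]
The function $u_2H_1-u_1H_2$ vanishes on $\pa\Omega$, because $u$ and $H$ are both tangent there. Hence, for almost every $t$ and all $\zeta\in H^1$,
\begin{equation}\label{con}
\int(H_t-\nu\na d+du)\cdot\na\zeta=\nu\int\na^\perp j\cdot\na\zeta .
\end{equation}
Since $\pa\Omega$ is connected, the right side vanishes for all $\zeta$ exactly when $j$ is constant on $\pa\Omega$. If $d\equiv0$, then $H$ and $H_t$ are orthogonal to gradients, so the left side vanishes. This proves necessity.

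Conversely, suppose that the right side of \eqref{con} vanishes. Let $\na\zeta(t)$ be the orthogonal projection of $H(t)$ onto gradients. Then $\Delta\zeta=d$, $\pa_n\zeta=0$ and $\na\zeta(0)=0$. By \eqref{con},
\[
\tfrac12(\|\na\zeta\|_2^2)'+\nu\|d\|_2^2\le\|u\|_\infty\|d\|_2\|\na\zeta\|_2 .
\]
Since $u\in L^2(0,T;L^\infty)$, Gronwall's inequality gives $d\equiv0$.

(ii) The function $\psi=x_1(1-|x|^2)^2$ vanishes to second order on the unit circle, and $\Delta\psi=8x_1$ there. So the data satisfy $\dv H_0=0$ and the hypotheses of Lemma \ref{lem-loc} with \eqref{dir}. By uniqueness the solution is regular. In particular $H_t$ is continuous in $L^2$, and $H_t(0)=\nu\na^\perp\Delta\psi$. Therefore
\[
\frac{d}{dt}\int H_2\,\Big|_{t=0}=\nu\int\pa_1\Delta\psi=8\nu\int_{\pa\Omega}x_1^2\,ds=8\pi\nu .
\]
On the other hand, $\int H_2=-\int x_2\dv H$ by \eqref{dir}, and this vanishes at $t=0$. Hence $\dv H(\cdot,t)\not\equiv0$ for all small $t>0$.
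\end{proof}

\begin{thebibliography}{99}

\bibitem{bkm} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{cl} G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, \emph{Indiana Univ. Math. J.} 72 (2023).

\bibitem{chs} Y. Chen, B. Huang, X. Shi, Global strong and weak solutions to the initial-boundary-value problem of 2D compressible MHD system with large initial data and vacuum, arXiv:2105.11291 (2021).

\bibitem{cck} Y. Cho, H. J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004), 243--275.

\bibitem{des} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 22 (1997), 977--1008.

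\bibitem{fhl} J. Fan, X. Huang, M. Lei, Global strong solvability of the two-dimensional compressible Navier--Stokes equations for large initial data, arXiv:2611.29893 (2026).

\bibitem{fjll1} X. Fan, S. Jiang, J. Li, B. L\"u, Global dynamics of large smooth solutions to the two-dimensional compressible Navier--Stokes system with Navier-slip boundary conditions, arXiv:2611.20264 (2026).

\bibitem{fjll2} X. Fan, S. Jiang, J. Li, B. L\"u, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577 (2026).

\bibitem{fll} X. Fan, J. Li, J. Li, Global existence of strong and weak solutions to 2D compressible Navier--Stokes system in bounded domains with large data and vacuum, \emph{Arch. Ration. Mech. Anal.} 245 (2022), 239--278; arXiv:2102.09229.

\bibitem{ger} P. Germain, Weak-strong uniqueness for the isentropic compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 13 (2011), 137--146.

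\bibitem{gris} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{hl} X. Huang, J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, \emph{J. Math. Pures Appl.} 106 (2016), 123--154.

\bibitem{mei} Y. Mei, Global classical solutions to the 2D compressible MHD equations with large data and vacuum, \emph{J. Differential Equations} 258 (2015); arXiv:1409.5665.

\bibitem{nir} L. Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

\bibitem{ns} A. Novotn\'y, I. Stra\v skraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.

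\bibitem{vk} V. A. Vaigant, A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, \emph{Siberian Math. J.} 36 (1995), 1108--1141.

\bibitem{zl} A. A. Zlotnik, Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, \emph{Differ. Equ.} 36 (2000), 701--716.

\end{thebibliography}
\end{document}
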